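\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb F_2}
\newcommand{\FF}{\mathbb F_4}
\newcommand{\RM}{\operatorname{RM}}
\newcommand{\NL}{\operatorname{NL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\N}[1]{\lVert #1\rVert^2}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Covering Radius of $\RM(1,9)$ by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

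\begin{document}
\maketitle
\vspace{-1.5em}

The covering radius $\rho(1,9)$ of the Reed--Muller code $\RM(1,9)$ is the
largest nonlinearity of a Boolean function in nine variables. Kavut and
Y\"ucel \cite{KY} exhibited a function of nonlinearity $242$, and three recent
papers prove that none does better \cite{HSS,Li,WLW}. All three use the
classification of the $349$ orbits of cubic forms in nine variables \cite{BL},
and run a computer through the list. Hou, Sabo and Slaughter \cite{HSS} go on
to test $251133952$ cubics. Li \cite{Li} and Wang, Lou and Wang \cite{WLW}
filter the list down to two forms, which are then excluded by enumeration in
\cite{Li} and by evaluating fourteen normal forms in \cite{WLW}.

We prove $\rho(1,9)\le242$ with no catalog and no computer. Two squared norms
dispose of the nonlinearities $243$ and $244$ together, apart from one
configuration, a dual pair of cubics. A derivative of least rank shows that
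such a pair is built on a $3\times3$ determinant, and a fourth moment rules
this out. The dual pair and the determinant models come from \cite{WLW};
Section~\ref{sec:credit} gives the details of what is borrowed.

\section{Preliminaries}

Let $H$ be the symmetric matrix $((-1)^{a\cdot x})_{a,x\in\F^9}$, so that
$H^2=512I$. A Boolean function $f$ has sign function $s_f=(-1)^f$, Walsh
transform $W_f=Hs_f$, and nonlinearity $\NL(f)=256-\frac12\max|W_f|$. Inner
products and norms are unnormalized. We say \emph{quadratic} and \emph{cubic}
for degree at most two and at most three. A nonzero quadratic on $\F^9$ has
weight at least $128$ \cite[Ch.~13]{MS}. The two lemmas below are standard.

\begin{lemma}\label{lem:cover}
If $p$ is a cubic in $m$ variables, then $2^{\lceil m/3\rceil}$ divides
$\sum s_p$. The quotient has the parity of the number of the following sets of
nonconstant monomials of $p$:
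\begin{itemize}
\item for $m=6$, pairs that cover all the variables;
\item for $m=7$, triples that cover all the variables, and pairs that cover six;
\item for $m=8$ or $9$, triples that cover all the variables.
\end{itemize}
If $p$ is quadratic and $m=9$, then $32$ divides $\sum s_p$.
\end{lemma}
\begin{proof}
Multiply out $s_p=\pm\prod(1-2M)$, where $M$ runs over the nonconstant
monomials. A set of $j$ monomials covering $i$ variables adds $\pm2^{j+m-i}$ to
the sum. The exponent is at least $\max(j,m-2j)\ge m/3$, and equals
$\lceil m/3\rceil$ for just the listed sets. For a quadratic it is at least
$\max(j,m-j)$.
\end{proof}

\begin{lemma}\label{lem:digits}
\textup{(a)} Let $F:\F^9\to\mathbb Z$ take odd values. If $HF\equiv c\pmod{2^j}$
with $1\le j\le4$, then $(HF-c)/2^j\bmod2$ has degree less than $j$.

\textup{(b)} If $g$ is a cubic on $\F^9$, then $W_g\equiv c+16\ell\pmod{32}$
with $8\mid c$ and $\ell$ linear. If $W_g\equiv16\pmod{32}$, then
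$(W_g-16)/32\bmod2$ is cubic.
\end{lemma}
\begin{proof}
Since $(-1)^{a\cdot x}=\prod(1-2a_ix_i)$, the function $HF$ is an integer
multilinear polynomial in the bits of $a$. The coefficient of
$\prod_{i\in I}a_i$ is $(-2)^{|I|}$ times the sum of $F$ over the flat
$x_i=1$ $(i\in I)$. By M\"obius inversion, a common divisor of the values of
such a polynomial divides its coefficients, so we may read off degrees from the
coefficients. In (a) the sum over the flat is even for $|I|<9$, so $2^{j+1}$
divides the coefficient when $|I|\ge j$. In (b), Lemma~\ref{lem:cover} makes
the coefficient divisible by $8$, $16$, $32$, $64$ when $|I|\ge0$, $1$, $2$,
$4$, respectively.
\end{proof}

\section{Reduction to a Dual Pair}

Two cubics $g,h$ on $\F^9$ form a \emph{dual pair} if
\[
 W_g\equiv16s_h,\qquad W_h\equiv16s_g\pmod{64}.
\]

\begin{proposition}\label{prop:pair}
If some $f$ has $\NL(f)\ge243$, there is a dual pair $(g,h)$ with $|W_g|\le48$.
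\end{proposition}
\begin{proof}
We have $|W_f|\le26$, and $W_f$ is constant modulo $4$ by
Lemma~\ref{lem:digits}(a). Suppose first that $4\mid W_f$. The affine function
$W_f/4\bmod2$ is zero, since otherwise $\N{W_f}\le256(20^2+24^2)<512^2$. In
this case put $F=s_f$. Suppose next that $W_f\equiv2\pmod4$. Then
$\ell=(W_f-2)/4\bmod2$ is affine, and $s_\ell W_f\equiv2\pmod8$ is the
transform of a translate of $f$ or of $f+1$. We may thus assume
$W_f\equiv2\pmod8$. Obtain $F$ from $s_f$ by subtracting $2$ at the origin, so
that $HF=W_f-2$.

In both cases $F$ takes odd values, $\N F=512+8\sigma$ with
$\sigma\in\{0,1\}$, and $u=HF/8$ takes integer values in $[-3,3]$, with
$\N u=4096+64\sigma$. If the quadratic $u\bmod2$ had a zero, it would have
$128$ zeros, and then $\N u\le128\cdot4+384\cdot9<4096$. So $u$ is odd, and
$g=(u-1)/2\bmod2$ is a cubic with $us_g\in\{1,-3\}$. Summing $u^2+2us_g=3$
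gives $\ip u{s_g}=-1280-32\sigma$. Put $k=W_g/16$. Then $\N k=1024$ and
$\ip kF=\frac12\ip{s_g}u=-640-16\sigma$, whence
\begin{equation}\label{eq:norms}
 \N{k+F}=256-24\sigma,\qquad \N{k+2F}=512-32\sigma.
\end{equation}
Also $Hk=32s_g$, so at every point
\begin{equation}\label{eq:sign}
 H(k+F)=32s_g+8u\in\{8s_g,\ 40s_g\}.
\end{equation}

We claim that $k$ takes odd integer values. By Lemma~\ref{lem:digits}(b) there
are two other possibilities. The first is that $k\equiv s_\ell/2\pmod2$ for an
affine $\ell$. Then $k+F-s_\ell/2$ takes odd values, although by
\eqref{eq:norms} and \eqref{eq:sign} its squared norm is at most
$256+40+128<512$. The second is that $k$ is even on some hyperplane
$d\cdot x=\varepsilon$. There $k+F$ is odd, so by \eqref{eq:norms} it vanishes
off the hyperplane. Equivalently, translation by $d$ multiplies $H(k+F)$ by
$(-1)^\varepsilon$. By \eqref{eq:sign} it does the same to $s_g$, so $k$ also
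vanishes off the hyperplane. This is absurd, as $F$ has no zeros.

Now $k+2F$ takes odd values, so \eqref{eq:norms} forces $\sigma=0$ and
$k+2F=-s_h$ for a Boolean function $h$. Hence $F=\pm1$, $|k|\le3$ and
$k\equiv s_h\pmod4$, and $h$ is cubic by Lemma~\ref{lem:digits}(b). Finally
$W_h/16=-2s_g-u\equiv s_g\pmod4$.
\end{proof}

If $(g,h)$ is a dual pair, so are $(g(Mx),h(M^{-T}x))$ for $M\in\GL(9,2)$,
$(g(x+c),h(x)+c\cdot x)$ and $(g(x)+c\cdot x,h(x+c))$. These changes preserve
$\max|W_g|$. For a subspace $U$ of dimension $j$, the identity
$\sum_{U^\perp}s_g=2^{-j}\sum_UW_g$ gives
\begin{equation}\label{eq:poisson}
 \sum_{U^\perp}s_g\equiv0\pmod{16}\quad(j=0,1),\qquad
 2^{j-5}\sum_{U^\perp}s_g\equiv\sum_Uh\pmod2\quad(j=2,3).
\end{equation}
Together with Lemma~\ref{lem:cover}, this expresses coefficients of $h$ through
those of $g$.

Let $D_dg(x)=g(x+d)+g(x)$. The polar form of this quadratic depends only on $d$
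and the cubic terms of $g$. Denote its rank by $r(d)$ and its radical by
$R(d)$, and note that $d\in R(d)$. A \emph{line} is a two-dimensional subspace.
The line spanned by $d,e$ is \emph{singular} if the affine function $D_dD_eg$
is constant, that is, if $e\in R(d)$. Its \emph{sign} is then $(-1)^{D_dD_eg}$.
The following count is our only use of the bound $48$.

\begin{lemma}\label{lem:lines}
If $(g,h)$ is a dual pair with $|W_g|\le48$, the signs of the singular lines of
$g$ add up to $-21$.
\end{lemma}
\begin{proof}
The function $k=W_g/16$ satisfies $k^4=10k^2-9$, so $\sum k^4=5632$. Therefore
\[
 \frac1{512}\sum_{d,e,x}(-1)^{D_dD_eg(x)}=\frac1{512^2}\sum W_g^4=1408.
\]
On the left, each of the $1534$ dependent pairs $(d,e)$ contributes $1$, each
singular line contributes six times its sign, and the other pairs contribute
nothing. Now $(1408-1534)/6=-21$.
\end{proof}

\section{Two Cubic Forms}

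We use two nine-dimensional $\F$-spaces $V$ of $3\times3$ matrices over a field
$K$. In the \emph{split model}, $K=\F$ and $V$ contains all the matrices. In
the \emph{Hermitian model}, $K=\FF=\F(\omega)$ and $V=\{X\mid X^T=\bar X\}$,
where $\bar x=x^2$; we write $\Tr x=x+\bar x$. Let $t,y_1,y_2$ be the diagonal
entries. The remaining coordinates are given by
\[
\begin{array}{ll}
 \text{split:}&(X_{23},X_{32},X_{12},X_{21},X_{31},X_{13})=(y_3,y_4,z_1,z_2,z_3,z_4),\\
 \text{Hermitian:}&X_{23}=\omega y_3+\bar\omega y_4,\quad
 X_{12}=\omega z_1+\bar\omega z_2,\quad X_{31}=\omega z_3+\bar\omega z_4.
\end{array}
\]
In both models the dot product is $\sum X_{ij}Y_{ij}$, and $\det$ is a Boolean
function with cubic part
\begin{equation}\label{eq:shape}
 t(y_1y_2+y_3y_4)+y_1\beta_1+y_2\beta_2+y_3\beta_3+y_4\beta_4.
\end{equation}
Here $\beta_1=z_3z_4$, $\beta_2=z_1z_2$, and
\[
\begin{array}{c|c|c}
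 &\beta_3&\beta_4\\ \hline
 \text{split}&z_1z_3&z_2z_4\\
 \text{Hermitian}&z_1z_4+z_2z_3+z_2z_4&z_1z_3+z_1z_4+z_2z_3
\end{array}
\]

\begin{proposition}\label{prop:det}
Let $(g,h)$ be a dual pair such that $g$ has a singular line. After a linear
change of coordinates, $g+\det$ and $h+\det$ are both quadratic in one of the
two models.
\end{proposition}
\begin{proof}
We multiply homogeneous forms in the exterior algebra, where the square of each
variable is zero. For a form $P$, let $P^{[2]}$ be the sum of the products of
its unordered pairs of monomials. Let $P^*$ be obtained by replacing each
monomial with the product of the variables missing from it; the set of
variables will be specified. Forms of top degree are identified with scalars.

Choose $d\ne0$ with $r(d)$ least. As there is a singular line, $r(d)\le6$. Take
$d$ as a basis vector, with coordinate $t$, and write the cubic parts of $g$
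and $h$ as $tq+P$ and $tq'+P'$, with $q,q',P,P'$ free of $t$. Apply
Lemma~\ref{lem:cover} and \eqref{eq:poisson} to coordinate subspaces with $j=3$
and $j=0$. With stars taken in the eight variables other than $t$, we get
\begin{equation}\label{eq:dual}
 P'=(qP)^*,\quad q'=(P^{[2]})^*,\quad
 P=(q'P')^*,\quad q=(P'^{[2]})^*,\quad qP^{[2]}=0.
\end{equation}
The form $q$ has rank $r(d)$. We write it as $y_1y_2+y_3y_4+\cdots$ in $r(d)$
variables $y_i$, and call the other variables $z_i$.

\emph{Rank $0$.} Here \eqref{eq:dual} gives $P'=0$ and then $P=0$. So $g$ is
quadratic and $32\mid W_g$, which is false.

\emph{Rank $2$.} Let $E$ be the part of $P$ that involves only the six $z_i$.
Then $P'=E^*$, with the star taken in the $z_i$. The last two equations of
\eqref{eq:dual} say that the number of pairs of complementary monomials in $E$
is both odd and even.

\emph{Rank $6$.} Write $P=P_0+z_1b_1+z_2b_2+z_1z_2\ell$, where $P_0,b_1,b_2,\ell$
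are forms in the six $y_i$. We find a nonzero vector with $r\le4$, against the
choice of $d$.

If $\ell=0$, the last equation of \eqref{eq:dual} is $qb_1b_2=0$. This product
is the coefficient of $c_0c_1c_2$ in the Pfaffian of $c_0q+c_1b_1+c_2b_2$. The
Pfaffian, a cubic in $c$, thus has an even number of zeros in $\F^3$, and so
vanishes at some $c\ne0$. The vector with $(t,z_1,z_2)=c$ and $y=0$ has $r\le4$.

If $\ell\ne0$, a symplectic change of the $y_i$ makes $\ell=y_5$. With stars in
the $y_i$,
\[
 P'=z_1z_2(qP_0)^*+z_2(qb_1)^*+z_1(qb_2)^*+y_6(y_1y_2+y_3y_4).
\]
By \eqref{eq:dual}, every monomial of $P'^{[2]}$ contains $z_1z_2$. Hence
$p=(qb_1)^*$ satisfies $p\,y_6(y_1y_2+y_3y_4)=0$. In terms of coefficients,
$p_{15}=p_{25}=p_{35}=p_{45}=0$ and $p_{12}=p_{34}$. For $b=b_1$ this says that
$b_{26}=b_{16}=b_{46}=b_{36}=0$ and $b_{34}=b_{12}$. So, modulo $y_5$, the
forms $b_1$ and $b_1+q$ involve only $y_1,\ldots,y_4$, and their Pfaffians
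differ by one. One of them has rank at most $2$ modulo $y_5$. Thus one of
$b_1+z_2y_5$ and $b_1+q+z_2y_5$ has rank at most $4$. These are the quadratic
parts of the derivatives of $g$ at $(t,z_1,z_2)=(0,1,0)$ and $(1,1,0)$, $y=0$.

\emph{Rank $4$.} Write
$P=E+\sum y_i\beta_i+\sum_{i<j}y_iy_j\gamma_{ij}+P_0$, where $P_0$ is a form in
the $y_i$, and $E,\beta_i,\gamma_{ij}$ are forms in the four $z_i$. Put
$\ell=\gamma_{12}+\gamma_{34}$. With stars in the $z_i$,
\begin{equation}\label{eq:Pprime}
 P'=qE^*+y_2\beta_1^*+y_1\beta_2^*+y_4\beta_3^*+y_3\beta_4^*+\ell^*.
\end{equation}
Compare terms of degree three and of degree two in $y$ in
$P'^{[2]}=q\,z_1z_2z_3z_4$. This gives $E^*\beta_i^*=0$ for all $i$, and
$\beta_1\beta_2=\beta_3\beta_4=1+E\ell$, while the other products
$\beta_i\beta_j$ vanish. The last equation of \eqref{eq:dual} reads
$\beta_1\beta_2+\beta_3\beta_4+E\ell=0$, so $E\ell=0$. If the linear form $E^*$
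were nonzero, it would divide $\beta_1^*$ and $\beta_2^*$, contrary to
$\beta_1^*\beta_2^*=\beta_1\beta_2=1$. Therefore
\begin{equation}\label{eq:gram}
 E=0,\qquad q=\sum_{i<j}(\beta_i\beta_j)\,y_iy_j.
\end{equation}

It follows from $q'=(P^{[2]})^*$ that $q'$ reduces to $q$ at $z=0$. A
substitution $y\mapsto y+Lz$ in $h$ therefore removes the terms $y_iz_j$ from
$q'$. The matching substitution in $g$ is $z\mapsto z+L^Ty$. It fixes $q$, so
\eqref{eq:Pprime} and \eqref{eq:gram} hold in the new coordinates too. The
terms of degree two in $y$ in $P=(q'P')^*$ now give
$\sum y_iy_j\gamma_{ij}=q\ell$. Like every cubic form in $y_1,\ldots,y_4$, the
form $P_0$ is also a multiple of $q$. Adding a linear form to $t$ removes both
terms, and the cubic part of $g$ takes the shape \eqref{eq:shape}.

It remains to identify the $\beta_i$. Multiplication is a nondegenerate
alternating pairing on the six-dimensional space of quadratic forms in $z$. By
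\eqref{eq:gram}, the $\beta_i$ span a nondegenerate four-dimensional subspace,
and this subspace determines \eqref{eq:shape} up to a linear change of $y$. Its
orthogonal complement is $\{0,b,b',b+b'\}$ with $bb'=1$, so the Pfaffians of
$b,b',b+b'$ add up to $1$. If two of them vanish, we can choose $z$ so that the
complement is spanned by $z_1z_4$ and $z_2z_3$, as in the split model.

Otherwise $b,b',b+b'$ are all nondegenerate. Then each nonzero vector lies in
exactly one two-dimensional subspace on which $b$ and $b'$ vanish. Take two
such subspaces, with bases that are dual under $b$. Then $b'$ is given by a
$2\times2$ matrix with no eigenvalue in $\F$, and all these matrices are
conjugate. So this case is a single orbit. It contains the Hermitian model,
whose complement is spanned by $z_1z_4+z_2z_3$ and $z_1z_3+z_1z_4+z_2z_4$.

In both models $\beta_1^*=\beta_2$ and $\beta_3^*=\beta_4$. By \eqref{eq:dual}
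and \eqref{eq:Pprime}, $g$ and $h$ have the same cubic part.
\end{proof}

\section{The Quadratic Terms}

Let $(g,h)$ be as in the conclusion of Proposition~\ref{prop:det}. Extend the
polar form of $g+\det$ to a $K$-bilinear alternating form $\Omega$ on all
$3\times3$ matrices over $K$. Up to an affine function, $g+\det$ is a
$K$-linear combination of products of two distinct entries, whose coefficients
are the values of $\Omega$ on pairs of matrix units. Sorting the products, we
write
\begin{equation}\label{eq:AB}
 g=\det X+\sum_{i,j}A_{ij}\prod_{l\ne j}X_{il}
         +\sum_{i,j}B_{ij}\prod_{l\ne i}X_{lj}
         +\text{cross terms}+\text{affine terms}.
\end{equation}
A \emph{cross term} is a product of entries that share neither a row nor a
column. In the Hermitian model, transposing a product conjugates its
coefficient; in particular $B=\bar A^T$. Define $A',B'$ from $h$ in the same
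way.

A substitution $X\mapsto SXT^T$ is \emph{admissible} if $S,T\in\SL(3,K)$, with
$T=\bar S$ in the Hermitian model. It preserves $V$ and $\det$. When it is
applied to $g$, the substitution given by $S^{-T},T^{-T}$ is applied to $h$.
Below, $\cof$ is the matrix of cofactors, $\adj$ is its transpose, $\times$ is
the cross product on $K^3$, and a bar on a vector or matrix squares each entry.

\begin{lemma}\label{lem:cross}
The cross terms of $g$ and of $h$ can be removed by translations, without
changing $A,B,A',B'$.
\end{lemma}
\begin{proof}
The cross terms come in nine pairs, one pair in each cofactor of $X$. Let
$C_{ij}$ be the sum of the two coefficients in the pair for $\cof(X)_{ij}$.
Apply Lemma~\ref{lem:cover} on the hyperplane $t=0$. There each cubic monomial
of $g$ contains exactly one $y_i$. So a covering triple consists of a monomial
$y_iy_j$ and two disjoint cubic monomials covering the other six variables. By
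\eqref{eq:gram}, the number of triples has the parity of the sum of the
coefficients of $y_1y_2$ and $y_3y_4$, which is $C_{11}$. Thus $C_{11}=0$ by
\eqref{eq:poisson}.

The expression $\Omega(uw^T,u'w'^T)+\Omega(uw'^T,u'w^T)$ is alternating in
$u,u'$ and in $w,w'$, so it equals $(u\times u')^TC(w\times w')$. Hence an
admissible substitution replaces $C$ with $S^{-1}CT^{-T}$, whose first entry
must vanish as well. So $p^TCp'=0$ for all $p,p'$ in the split model, and
$p^TC\bar p=0$ for all $p$ in the Hermitian model. Either way $C=0$.

The cross terms thus add up to $\sum c_{ij}\cof(X)_{ij}$ for some $c\in V$. Up
to affine terms this is $\det(X+c)+\det X$, so translation by $c$ removes them.
It changes $h$ only by a linear function. Treat $h$ likewise.
\end{proof}

From now on there are no cross terms. Then \eqref{eq:AB} gives
\begin{equation}\label{eq:omega}
 \Omega(uw^T,\ uw'^T+u'w^T)=\bar u^TA(w\times w')+(u\times u')^TB\bar w.
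\end{equation}

\begin{lemma}\label{lem:cof}
In the split model, $A'=\cof A+B$ and $B'=\cof B+A$. In the Hermitian model,
$A'=\cof A+\overline{\tr A}\,I$. The same holds with $g$ and $h$ exchanged.
\end{lemma}
\begin{proof}
Let $M$ be the difference of the two sides of the formula for $A'$. We first
show that $M_{11}=0$, using \eqref{eq:poisson} with $j=2$ and
Lemma~\ref{lem:cover} with $m=7$.

In the split model take $U^\perp=\{X_{12}=X_{13}=0\}$, so that
$\sum_Uh=A'_{11}$. The cubic monomials of $g$ on $U^\perp$ are
$X_{11}X_{22}X_{33}$ and $X_{11}X_{23}X_{32}$. A covering triple contains both
of them and $X_{21}X_{31}$; or the first with $X_{21}X_{23}$ and $X_{31}X_{32}$;
or the second with $X_{21}X_{22}$ and $X_{31}X_{33}$. Hence
$A'_{11}=B_{11}+A_{22}A_{33}+A_{23}A_{32}$.

In the Hermitian model, for each $\mu\in\FF^*$, let $U^\perp$ consist of the
matrices
\[
 \begin{pmatrix}a&\bar\mu y&\bar\mu z\\ \mu y&b&x\\ \mu z&\bar x&c\end{pmatrix},
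 \qquad x=\omega x_1+x_2,\quad a,b,c,x_1,x_2,y,z\in\F.
\]
Then $U$ is given by $X_{12},X_{13}\in\mu\F$, with zero diagonal and
$X_{23}=0$, so $\sum_Uh=\Tr(A'_{11}\mu^2)$. On $U^\perp$,
\begin{align*}
 g={}&abc+ax\bar x+x_1yz+bz+cy
   +\Tr\bigl(\mu(A_{11}yz+A_{22}xy+A_{33}\bar xz+A_{23}by+A_{32}cz)\bigr)\\
  &+\Tr\bigl(\bar\mu(A_{12}az+A_{13}ay)+A_{21}bx+A_{31}c\bar x\bigr)+\text{affine terms}.
\end{align*}
The cubic monomials are $abc$, $ax_1x_2$, $x_1yz$, and neither $bc$ nor
$x_1x_2$ occurs. Write $[\,\cdot\,]$ for a coefficient, and discard all
contributions that do not depend on $\mu$. The triples with two cubic monomials
leave
\[
 [yz]+[x_2y]+[x_2z]=\Tr(\mu\tr A)=\Tr(\mu^2\,\overline{\tr A}).
\]
Those with one cubic monomial leave $[x_1y][x_2z]+[x_2y][x_1z]+[by][cz]$. By
the rule $\Tr p\Tr p'=\Tr(pp')+\Tr(p\bar p')$, this equals
\[
 \Tr(\mu^2A_{22}A_{33})+\Tr(\mu^2A_{23}A_{32})+\Tr(A_{23}\bar A_{32}).
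\]
So $\Tr(\mu^2M_{11})$ is the same for all three $\mu$, and $M_{11}=0$.

Now make an admissible substitution, and translate again as in
Lemma~\ref{lem:cross}. By \eqref{eq:omega}, the matrices $A$, $B$, $A'$ become
$\bar S^TAT^{-T}$, $S^{-1}B\bar T$, $\bar S^{-1}A'T$. In both models $M$
becomes $\bar S^{-1}MT$, whose first entry must also vanish. So $p^TMp'=0$
whenever $p^Tp'=1$, and therefore $M=0$. The formula for $B'$ follows by
transposing $X$. The last assertion holds because $(h,g)$ is a dual pair too.
\end{proof}

\section{Two Exclusions}

Assume in addition that $|W_g|\le48$. We locate the singular lines. The maps
$X\mapsto SXT^T$ with $S,T\in\GL(3,K)$, and $T=\bar S$ in the Hermitian model,
preserve $\det$. They carry any nonzero $d\in V$ to one of three diagonal
matrices. Since $R(d)$ is the radical of the polar form of
$\sum d_{ij}\cof(X)_{ij}$, we find
\[
\begin{array}{c|l}
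 d&R(d)\\ \hline
 \diag(1,1,1)&\{0,d\}\\
 \diag(0,1,1)&\text{first row and column zero, and }X_{22}=X_{33}\\
 \diag(1,0,0)&X_{22}=X_{23}=X_{32}=X_{33}=0
\end{array}
\]
By the first row, $\det$ vanishes on every singular line, so the line spanned
by $d,e$ has sign $(-1)^{\Omega(d,e)}$. In the second row, the $2\times2$
determinants of $e$ and $e+d$ differ by one for each $e\in R(d)$. Hence a
singular line either contains exactly one matrix of rank one, or contains
three. In the latter case we call it \emph{pure}. By the third row, the
Hermitian model has no pure lines. In the split model they are the lines in the
$14$ spaces $\{uw^T\}$ obtained by fixing $u\ne0$ or $w\ne0$.

For $d=uw^T$ of rank one, $R(d)$ has dimension five and consists of the
matrices $uw'^T+u'w^T$ in $V$. Call $d$ \emph{good} if $\Omega(d,\cdot)$
vanishes on $R(d)$. The signs of the $15$ singular lines through $d$ add up to
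$15$ if $d$ is good, and to $-1$ otherwise. Let $N$ be the number of matrices
of rank one, and $n$ the number of good ones. Lemma~\ref{lem:lines} gives
\begin{equation}\label{eq:count}
 16n-N=-21+2\sum_{\text{pure lines}}\text{sign}.
\end{equation}

\begin{lemma}\label{lem:herm}
The Hermitian model does not occur.
\end{lemma}
\begin{proof}
The matrices of rank one are the $21$ matrices $\bar ww^T$, so $n=0$ by
\eqref{eq:count}. An eigenvector $w$ of $A^T$ would make $\bar ww^T$ good, by
\eqref{eq:omega} and $B=\bar A^T$. So the characteristic polynomial of $A$ is
irreducible over $\FF$, and $I,A,\adj A$ are linearly independent.

Put $\tau=\tr A$, $\tau'=\tr A'$ and $M=A'^T$. Lemma~\ref{lem:cof} says that
$M=\adj A+\bar\tau I$ and $A=\adj M+\bar\tau'I$. Computing $AM$ from each
equation gives
\[
 (\det A)I+\bar\tau A=(\det M+\bar\tau\bar\tau')I+\bar\tau'\adj A.
\]
Hence $\tau=\tau'=0$, $M=\adj A$, and $\det A=\det M=(\det A)^2$, so
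$\det A=1$. The characteristic polynomial of $A$ is then $\lambda^3+1$, which
has a root.
\end{proof}

\begin{lemma}\label{lem:split}
The split model does not occur.
\end{lemma}
\begin{proof}
Let $m_1$ and $m_2$ count the nonzero vectors in $\ker A^T$ and $\ker B$. By
\eqref{eq:omega}, the signs of the seven pure lines with a fixed $u$ add up to
$7$ if $A^Tu=0$, and to $-1$ otherwise. The same goes for a fixed $w$ and $Bw$.
Since $N=49$, equation \eqref{eq:count} becomes
\[
 n=m_1+m_2.
\]
Also by \eqref{eq:omega}, $uw^T$ is good if and only if $A^Tu\in\{0,w\}$ and
$Bw\in\{0,u\}$. The four formulas of Lemma~\ref{lem:cof} give
\[
 \cof A=A'+B=\cof B',\qquad \cof B=A+B'=\cof A'.
\]
If $B$ were invertible, then $\cof A'=\cof B$ would force $A'=B$, and so
$\cof A=\cof B'=0$. The invertible matrix $A+B'$ would be a sum of two matrices
of rank at most one. Thus $B$ is singular, and likewise $A$, so
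$m_1,m_2\in\{1,3,7\}$.

The two kernels supply $m_1m_2$ good matrices. This exceeds $m_1+m_2$ unless
some $m_i$ is $1$. By transposition we may assume $m_1=1$, so that $A$ has rank
two. We claim that $\ker B\cap\im A^T$ contains some $w\ne0$. If $m_2>1$, count
dimensions. If $m_2=1$, recall that the kernel of a matrix of rank two is
spanned by the rows of its cofactor matrix. As $\cof A'=\cof B$, the nonzero
vector $w\in\ker B$ has $A'w=0$. Then $(\cof A)w=0$, so
$w\in(\ker A)^\perp=\im A^T$.

The two solutions of $A^Tu=w$ give two more good matrices $uw^T$. Hence
$n\ge m_2+2>m_1+m_2$, a contradiction.
\end{proof}

\section{The Covering Radius}

\begin{theorem}
$\rho(1,9)=242$.
\end{theorem}
\begin{proof}
A function of nonlinearity at least $243$ would give a dual pair with
$|W_g|\le48$, by Proposition~\ref{prop:pair}. By Lemma~\ref{lem:lines}, $g$
would have a singular line. Proposition~\ref{prop:det} would then put the pair
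in one of the two models, contrary to Lemmas~\ref{lem:herm}
and~\ref{lem:split}. For the lower bound, \cite{KY} gives the truth table of a
nine-variable function of nonlinearity $242$.
\end{proof}

\section{Acknowledgments and Disclosure}\label{sec:credit}

Lemmas~\ref{lem:cover} and~\ref{lem:digits}, and the opening of
Proposition~\ref{prop:pair} up to the value of $\ip u{s_g}$, follow arguments
in \cite{HSS,Li,WLW}. Those papers continue with $\ell^1$ bounds for cubic
spectra and an analysis of the equality cases. Here \eqref{eq:norms} and
\eqref{eq:sign} replace both.

The closest earlier work is \cite{WLW}. It contains the dual pair and the
identities behind \eqref{eq:dual}; the double-complement identity is also in
\cite{Li}. It recognizes the two forms that survive its computer filter as
determinants, and it states the normal form of Lemma~\ref{lem:cross} and the
formulas of Lemma~\ref{lem:cof}, in slightly different conventions. All of
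these are proved above. The main additions are the direct proof of
Proposition~\ref{prop:det}, which replaces the classification, and the count of
singular lines, which replaces the tables of Walsh values. That count starts
from the usual expression of the fourth Walsh moment through second
derivatives.

This note was written by an AI system, and no step of it was checked by running
a program. Apart from textbook facts, the only result quoted without proof is
the existence of the function in \cite{KY}.

\end{document}
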